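\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Ex}{\mathbb E}

\title{A square-root law for chaos near the extremal dyonic $\mathrm{AdS}_4$-Reissner-Nordstr\"om black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massless particle in a harmonic trap outside the dyonic $\mathrm{AdS}_4$-Reissner-Nordstr\"om black hole has been found numerically to lose its chaos at high energy near extremality. In this ``regular corridor'' the Lyapunov exponent $\lambda_L$ appears to fall back below the surface gravity $\kappa$. We prove that chaos is suppressed there and identify the mechanism. For all charges, and all energies below the capture energy $E_c$, the microcanonical mean of the exponent obeys $\langle\lambda_L\rangle\le C\sqrt{(\kappa+E_c-E)/E}$. The suppression comes from time delay. The phase-space volume of the near-horizon throat diverges while the total stretching stays bounded, and no invariant torus lies inside the throat. When arbitrarily weak elastic scattering is added, we prove a matching lower bound for almost every orbit and obtain the asymptotic law, with an explicit hypergeometric crossover function. The exponent is then proportional to the square root of the temperature at the capture energy, and it exceeds $\kappa$ at all sufficiently low positive temperatures.
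\end{abstract}

\section{Introduction}

A black hole horizon supplies a natural rate for dynamical instability, its surface gravity $\kappa=2\pi T$. Hashimoto and Tanahashi \cite{HT} showed that a particle held near a horizon by an external force has an unstable equilibrium with exponent $\kappa$. They proposed $\lambda_L\le\kappa$ as a classical counterpart of the Maldacena-Shenker-Stanford bound \cite{MSS}. Dalui, Majhi and Mishra \cite{DMM} studied the same question for a massless particle in a harmonic trap, which has since become a standard test.

The subsequent literature is of two kinds. Analytic work treats equilibria and circular orbits, whose exponents can exceed $\kappa$; see \cite{TBZ,photon} for recent accounts. These exponents describe a set of measure zero in phase space. The exponents of generic trapped orbits have been studied numerically. Ref.~\cite{DSB} finds a positive exponent for extremal Reissner-Nordstr\"om and Kerr black holes, and Ref.~\cite{EGB} finds that chaos outside a non-extremal horizon grows as the trapped orbit approaches it. The closest work to ours is that of Wang, Li, Hou, Yan and Zhao \cite{W}, who computed dynamical phase diagrams for the dyonic $\mathrm{AdS}_4$ black brane. At low energy they see $\lambda_L>\kappa$ near extremality. At high energy they see a corridor along the extremal curve in which $\lambda_L$ drops to nearly zero, and they interpret it as regular motion that restores the bound. We know of no proof of this suppression, and no determination of its rate.

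In this work we treat the model of Ref.~\cite{W} analytically, without a near-horizon truncation. Let $E_c$ be the energy at which the allowed region reaches the horizon. Our first result, Theorem~\ref{thm1}, is a bound on the mean of $\lambda_L$ over the energy shell, valid on the whole phase diagram:
\begin{equation}\label{main}
\langle\lambda_L\rangle\le C\sqrt{\frac{\kappa+E_c-E}{E}} .
\end{equation}
Our second result, Theorem~\ref{thm2}, shows that the square root is attained once the particle scatters elastically with any finite mean free path, however long. The exponent is then the same for almost every orbit, and we find its asymptotic form up to one positive constant. It vanishes only at the point $\kappa=0$, $E=E_c$, which we call the critical point. Since $\sqrt\kappa\gg\kappa$, the restoration of $\lambda_L\le\kappa$ does not survive weak scattering. We do not prove a lower bound in the absence of scattering.

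The mechanism is related to intermittency \cite{PM,GW} and to the slowing of billiard orbits in a cusp \cite{Machta}. We use the geodesic description of Lyapunov exponents \cite{CPC} and a rescaling of shear of the kind used in \cite{PW}. The lower bound follows the entropy method of Furstenberg, Ledrappier and Baxendale \cite{Fur,Led,Bax}, which has been made quantitative for diffusions in \cite{BBP,SDE}. What is needed here is control that stays uniform while the energy shell acquires infinite volume.

Section~\ref{sec:dyn} sets up the dynamics, and section~\ref{sec:throat} analyzes the throat. Section~\ref{sec:upper} proves \eqref{main}. Section~\ref{sec:scat} treats weak scattering and gives the phase diagram, and section~\ref{sec:sum} discusses the results. Two technical points are dealt with in the appendix.

\section{Dynamics of a trapped particle around the dyonic black hole}\label{sec:dyn}

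The background is
\begin{equation}
ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+dx^2+d\tilde x^2\Big),\qquad
f=1-(1+\Gamma)s^3+\Gamma s^4,\qquad s=\frac z{z_h}.
\end{equation}
The chemical potential $\mu$ and magnetic field $B$ enter through $\Gamma=\mu^2z_h^2+B^2z_h^4\in[0,3]$, and $\kappa=(3-\Gamma)/(2z_h)$. The Hamiltonian of Ref.~\cite{W} for motion in the $(z,x)$ plane is
\begin{equation}\label{H}
H=\sqrt{f^2p_z^2+fp_x^2}+\frac{K_z}2(z-z_c)^2+\frac{K_x}2x^2 .
\end{equation}
We take $K_z,K_x>0$ and $z_h/2<z_c<z_h$, so that the allowed region meets the horizon before it meets the AdS boundary. This happens at $E_c=K_z(z_h-z_c)^2/2$. The values $z_h=2$, $z_c=1.2$, $K_z=K_x=50$ of Ref.~\cite{W} give $E_c=16$.

Throughout, $0<E\le E_c$. The letters $c,C$ denote positive constants that depend on $z_h,z_c,K_z,K_x$ but not on $E$ or $\Gamma$. The same applies to $O(\cdot)$, and to $\asymp$, which means that a ratio is bounded above and below.

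On the shell $H=E$ the square root in \eqref{H} equals
\begin{equation}
\Omega=w(z)-\frac{K_x}2x^2,\qquad w=E-\frac{K_z}2(z-z_c)^2 .
\end{equation}
The position $q=(z,x)$ lies in the ellipse $\Omega>0$. We introduce three lengths,
\begin{equation}
y=z_h-z,\qquad \epsilon=z_h-z_c-\sqrt{2E/K_z},\qquad b=\frac{\kappa z_h^2}{3}.
\end{equation}
Here $\epsilon\asymp E_c-E$ is the gap between the ellipse and the horizon, so $y>\epsilon$. The critical point is $\epsilon=b=0$. In these variables
\begin{equation}\label{fw}
f=\frac{6y}{z_h^2}\Big(\frac{1+2s+3s^2}{6}\,y+s^3b\Big),\qquad
w=\frac{K_z}2(y-\epsilon)\big(2(z_h-z_c)-y-\epsilon\big).
\end{equation}
With $L=y+b$ and $W=w/f$, it follows that on the ellipse
\begin{equation}\label{est}
f\asymp yL,\quad |f_z|\le CL,\quad |f_{zz}|+|w_{zz}|\le C,\quad |w_z|\le C\sqrt E,\quad W\le \frac{CE}{L}.
\end{equation}
For the last inequality use $w\le Cy$ when $E\ge E_c/2$, and $w\le E$, $y\ge c$ otherwise.

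We parametrize the shell by $z$, $\xi\in(-1,1)$ and an angle $\theta$:
\begin{equation}
x=\xi\sqrt{2w/K_x},\qquad fp_z=\Omega\cos\theta,\qquad \sqrt f\,p_x=\Omega\sin\theta .
\end{equation}
Then $\Omega=w\rho$ with $\rho=1-\xi^2$. The invariant Liouville measure $\delta(H-E)\,d^2q\,d^2p$ becomes
\begin{equation}\label{liouv}
d\V=\Omega f^{-3/2}dz\,dx\,d\theta=\sqrt{2/K_x}\;W^{3/2}\rho\,dz\,d\xi\,d\theta .
\end{equation}
We write $\V$ for its total mass and $\langle\cdot\rangle$ for the normalized mean.

A prime denotes $d/dr=f\,d/dz$, where $r$ is the tortoise coordinate. Define the rates
\begin{equation}
\omega=\sqrt{\frac{K_x}{2W}},\qquad \alpha=\frac{w'}{w}=\frac{w_z}{W},\qquad \beta=\frac{f'}{2f}=\frac{f_z}2 .
\end{equation}
Hamilton's equations are then
\begin{equation}\label{eom}
\dot z=f\cos\theta,\qquad
\dot\xi=\omega\sin\theta-\frac\alpha2\,\xi\cos\theta,\qquad
\dot\theta=-\frac{2\omega\xi}{\rho}\cos\theta+\Big(\beta-\frac\alpha\rho\Big)\sin\theta .
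\end{equation}
The rate $\omega$ governs the transverse oscillation, while $\alpha$ and $\beta$ measure the radial variation of the trap and of the geometry. The equations are singular at $\Omega=0$, but almost no orbit reaches this set (appendix~\ref{app:exist}).

\section{Analysis of the near-horizon throat}\label{sec:throat}

We first show that, near the critical point, almost all of the energy shell lies close to the horizon.

\begin{proposition}\label{prop:vol}
For $\epsilon+b>0$,
\begin{equation}\label{vol}
\V=\frac{\V_0}{\sqrt{\epsilon+b}}\,\Phi\Big(\frac b{\epsilon+b}\Big)+O(1),\qquad
\Phi(m)=\frac{3\pi}8\,{}_2F_1\Big(\frac12,\frac32;3;m\Big),
\end{equation}
where $\V_0=\frac{8\pi}3\sqrt{2/K_x}\,[K_z(z_h-z_c)z_h^2/6]^{3/2}$. The function $\Phi$ increases from $\Phi(0)=3\pi/8$ to $\Phi(1)=2$. Moreover,
\begin{equation}\label{volb}
\frac{cE^2}{\sqrt{\epsilon+b}}\le\V\le\frac{C}{\sqrt{\epsilon+b}} .
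\end{equation}
At the critical point $\V=\infty$.
\end{proposition}

\begin{proof}
Integrating \eqref{liouv} over $\xi$ and $\theta$ gives $\V=\frac{8\pi}3\sqrt{2/K_x}\int W^{3/2}dz$. By \eqref{fw},
\[
W=\frac{K_z(z_h-z_c)z_h^2}{6}\,\frac{y-\epsilon}{y(y+b)}\,\big(1+O(y)\big).
\]
The integral diverges if $\epsilon=b=0$. Otherwise the $O(y)$ term contributes at most $C\int_0^{z_h} y^{-1/2}dy$, and extending the range to $y=\infty$ also costs $O(1)$. The substitution $y-\epsilon=(\epsilon+b)\cot^2\phi$, with $m=b/(\epsilon+b)$, gives
\[
\int_\epsilon^\infty\Big[\frac{y-\epsilon}{y(y+b)}\Big]^{3/2}dy
=\frac{2}{\sqrt{\epsilon+b}}\int_0^{\pi/2}\frac{\cos^4\phi\,d\phi}{(1-m\sin^2\phi)^{3/2}}
=\frac{\Phi(m)}{\sqrt{\epsilon+b}} .
\]
This proves \eqref{vol}, and hence \eqref{volb} except for the lower bound when $\epsilon+b\ge c$. In that case $f\le C$ gives $\V\ge c\int w^{3/2}dz\ge cE^2$.
\end{proof}

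A large volume near the horizon might suggest a new family of regular orbits confined there. A virial identity rules this out.

\begin{proposition}\label{prop:escape}
There is a constant $y_1>0$ such that, for $E<E_c$, no orbit remains in the throat $\{y<y_1\}$ for an infinite time. In particular, the throat contains no invariant torus. As $\epsilon+b\to0$, the throat holds all but a fraction $O(\sqrt{\epsilon+b})$ of the shell, and the mean duration of a visit to it is $\asymp(\epsilon+b)^{-1/2}$.
\end{proposition}

\begin{proof}
The equations of motion give
\[
\frac{d}{dt}(fp_z)=w(\alpha-\beta\rho\sin^2\theta),\qquad
\frac{d}{dt}(xp_x)=w(\rho\sin^2\theta-2\xi^2).
\]
Since $xp_x=w\xi\rho\sin\theta/\omega$, the function $I=fp_z+\frac13\beta xp_x$ satisfies
\[
\frac{\dot I}{w}=\alpha-\frac23\beta\,(\rho\sin^2\theta+\xi^2)+\frac{\beta'}{3\omega}\,\xi\rho\sin\theta\cos\theta
\le\alpha+\frac23|\beta|+\frac{|\beta'|}{3\omega}.
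\]
For small $y$, \eqref{fw} and \eqref{est} imply
\[
\alpha\le-\frac{6L}{z_h^2}(1-Cy),\qquad |\beta|\le\frac{6L}{z_h^2}(1+Cy),\qquad
\frac{|\beta'|}{\omega}\le Cy\sqrt L\le CL\sqrt y .
\]
If $y_1$ is small enough, then in the throat $\dot I\le w\alpha/4=fw_z/4\le-c\epsilon^2$. As $I$ is bounded on the shell, every visit is finite in both directions of time.

The volume of the throat is therefore the incoming flux times the flux-averaged duration of a visit. The flux through $y=y_1$ is $\int dx\,dp_x=\frac83\sqrt{2/K_x}\,w^{3/2}f^{-1/2}$, which is $\asymp1$ for $\epsilon\le y_1/2$. The volume outside the throat is $O(1)$. Proposition~\ref{prop:vol} gives the remaining claims.
\end{proof}

\section{Analysis of temperature and energy as control parameters for chaos}\label{sec:upper}

Let $\lambda_L$ be the maximal Lyapunov exponent of \eqref{H} with respect to the time $t$, as in Ref.~\cite{W}. For $E<E_c$ it exists for almost every point of the shell (appendix~\ref{app:exist}).

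\begin{theorem}\label{thm1}
For all $0\le\Gamma\le3$ and $0<E<E_c$,
\begin{equation}
\langle\lambda_L\rangle\le\frac{CE^{3/2}}{\V}\le C'\sqrt{\frac{\kappa+E_c-E}{E}} ,
\end{equation}
with $C,C'$ independent of $E$ and $\Gamma$.
\end{theorem}

By Markov's inequality, $\lambda_L$ exceeds $n$ times this bound on at most a fraction $1/n$ of the shell. The second inequality in the theorem is \eqref{volb}. To prove the first, we show that the long visits to the throat produce little stretching.

\subsection{Structure of the variational equation}

By the Maupertuis principle, orbits of energy $E$ are geodesics of the Jacobi metric
\begin{equation}
d\sigma^2=\Omega^2\Big(dr^2+\frac{dx^2}{f}\Big),\qquad d\sigma=\Omega\,dt .
\end{equation}
Their normal separation $Y$ obeys $dY/d\sigma=P$ and $dP/d\sigma=-\K Y$, where $\K$ is the Gauss curvature. The metric in parentheses has curvature $\beta'-\beta^2$ and Laplacian $\Delta=\partial_r^2-\beta\partial_r+f\partial_x^2$. Thus $\Omega^2\K=\beta'-\beta^2-\Delta\ln\Omega$, which gives
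\begin{equation}\label{curv}
\frac{\Omega^3\K}{w\omega}=\frac{2\omega(1+\xi^2)}{\rho}+R,\qquad
R=\frac1\omega\Big[\rho(\beta'-\beta^2)-\frac{w''}{w}+\alpha\beta+\frac{\alpha^2}{\rho}\Big].
\end{equation}
Set $S=\sqrt{w\omega}$ and $\eta=(SY/\Omega,\ \Omega P/S)^{T}$. This change of variables depends only on position. We have
\[
\frac{\dot S}S=\frac{\alpha+2\beta}4\cos\theta,\qquad
\frac{\dot\Omega}\Omega=\frac{\alpha\cos\theta-2\omega\xi\sin\theta}{\rho}.
\]
Therefore $\dot\eta=A\eta$ with $A=A_0+A_1$, where
\begin{equation}
A_0=\frac\omega\rho\begin{pmatrix}2\xi\sin\theta&1\\-2(1+\xi^2)&-2\xi\sin\theta\end{pmatrix},\qquad
A_1=\begin{pmatrix}D&0\\-R&-D\end{pmatrix},
\end{equation}
and $D=\big(\frac14(\alpha+2\beta)-\alpha/\rho\big)\cos\theta$. In particular,
\begin{equation}
\|A_0\|\le \frac{C\omega}\rho,\qquad \|A_1\|\le Cg,\qquad g:=\frac{|\alpha|+|\beta|}{\rho}+|R| .
\end{equation}
Let $U(t)\in SL(2,\mathbb R)$ be the propagator of $\eta$.

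\subsection{Shear and stretching in the throat}

The direct estimate $\ln\|U\|\le\int\|A\|dt$ is insufficient, because $\int(\omega/\rho)\,d\V\asymp\int W\,dz$ diverges logarithmically at the critical point. However, $A_0$ describes a channel that is invariant under radial translation, and such a channel only shears. The next lemma uses this fact to gain a small factor in front of $\omega$.

\begin{lemma}\label{lem:G}
Let $\delta=(y/z_h)^{1/4}$. There is a numerical constant $C_0$ such that, along every orbit other than the purely radial one,
\begin{equation}\label{Ubound}
\ln\|U(t)\|\le\int_0^tG\,dt'+\ln\frac5{\delta(t)},\qquad
G=C_0\Big(\frac{\delta\omega}{\rho}+\frac g\delta+\frac fy\Big).
\end{equation}
\end{lemma}

\begin{proof}
Radial translation suggests the approximate solution $e=(\sin\theta,-2\xi)^T$. Direct multiplication gives $A_0e=(-2\omega\xi\cos^2\theta/\rho,\,-2\omega\sin\theta)^T$. Comparing with \eqref{eom},
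\begin{equation}\label{edot}
\dot e=A_0e+\cos\theta\;\mathrm{diag}\Big(\beta-\frac\alpha\rho,\,-\frac\alpha2\Big)e .
\end{equation}
To normalize $e$, put $u=\rho\cos\theta$ and
\[
j^2=1-u^2=\sin^2\theta+\xi^2(2-\xi^2)\cos^2\theta .
\]
Then $\max(\sin^2\theta,\xi^2)\le j^2\le|e|^2$, and $j$ vanishes only on the radial orbit $\xi=\sin\theta=0$. Off this orbit, $v=e/j$ satisfies $1\le|v|^2\le5$. The terms containing $\omega$ cancel in $\dot u$:
\[
\dot u=\alpha(\sin^2\theta+\xi^2\cos^2\theta)-\beta\rho\sin^2\theta .
\]
Hence $|\dot u|\le(|\alpha|+|\beta|)j^2$ and $|d\ln j/dt|\le|\alpha|+|\beta|$. Together with \eqref{edot}, this gives
\begin{equation}\label{approx}
|\dot v-Av|\le Cg .
\end{equation}

Let $M$ be the matrix with columns $v$ and $v^\perp/|v|^2$, where $v^\perp$ is $v$ rotated by $\pi/2$. It has $\det M=1$ and $\|M^{\pm1}\|\le\sqrt5$. The vector $\zeta=M^{-1}\eta$ obeys $\dot\zeta=N\zeta$, where $N=M^{-1}(AM-\dot M)$ is traceless. The first column of $N$ is $M^{-1}(Av-\dot v)$. So \eqref{approx} and $\|\dot M\|\le C|\dot v|$ imply
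\[
|N_{11}|+|N_{22}|+|N_{21}|\le Cg,\qquad |N_{12}|\le C(\omega/\rho+g).
\]
The rescaled vector $\tilde\zeta=(\delta\zeta_1,\zeta_2)^T$ evolves with the matrix
\[
\begin{pmatrix}N_{11}+\dot\delta/\delta&\delta N_{12}\\ N_{21}/\delta&N_{22}\end{pmatrix}.
\]
Its norm is at most $G$, because $\delta\le1$ and $|\dot\delta/\delta|\le f/(4y)$. Finally, $|\tilde\zeta|\le\sqrt5\,|\eta|$ and $|\eta|\le\sqrt5\,|\tilde\zeta|/\delta$.
\end{proof}

\subsection{The extremal limit: bounded total stretching}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We have $\beta'=ff_{zz}/2$ and $w''/w=(f_zw_z+fw_{zz})/W$. Therefore
\[
W^{3/2}\rho g\le C\Big[W^{1/2}|w_z|+W^{3/2}|f_z|+W^2\big(f|f_{zz}|+f_z^2\big)+W\big(|f_zw_z|+f|w_{zz}|\big)+w_z^2\Big].
\]
By \eqref{est}, the first two terms are at most $CEL^{-1/2}$ and the others are at most $CE$. Likewise $W^{3/2}\omega\le CE/L$ and $W^{3/2}f/y\le CEL^{-1/2}$. Since $y\le L\le C$,
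\begin{equation}\label{dom}
W^{3/2}\rho\,G\le CE\,y^{-3/4}.
\end{equation}
The variable $y$ ranges over an interval of length $2\sqrt{2E/K_z}$, which stays away from $0$ when $E\le E_c/2$. Integrating with \eqref{liouv} gives
\begin{equation}\label{intG}
\int G\,d\V\le CE^{3/2}\qquad(0<E\le E_c,\ 0\le\Gamma\le3).
\end{equation}
For $E<E_c$ the factor $\delta$ is bounded below, and $\lambda_L\le\limsup t^{-1}\ln\|U(t)\|$ almost everywhere (appendix~\ref{app:exist}). By Lemma~\ref{lem:G}, $\lambda_L$ is at most the time average of $G$. Birkhoff's theorem, which needs no ergodicity here, gives $\int\lambda_L\,d\V\le\int G\,d\V\le CE^{3/2}$.
\end{proof}

\section{Lyapunov exponents with weak scattering}\label{sec:scat}

We now fill the trap with a dilute static medium of proper mean free path $\ell\ge1$, in units of the AdS radius. The collision rate per unit $t$ is
\begin{equation}
\nu(q)=\frac{\sqrt f}{\ell z}.
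\end{equation}
Between collisions the particle follows \eqref{H}. At a collision $\theta$ is redrawn uniformly, while $q$, $E$ and the pair $(Y,P)$ are unchanged, and hence so is $\eta$.

Up to an overall sign of $(Y,P)$, this is reflection from a small, randomly oriented mirror that is straight in the Jacobi metric. Such a mirror neither focuses nor defocuses. In flat space without a trap $Y$ would grow only linearly, as in the non-chaotic wind-tree model \cite{DCB}.

Let $U_n$ be the propagator of $\eta$ over the $n$th flight and $t_n$ the time of the $n$th collision. Define
\begin{equation}
\lambda_\ell=\lim_{n\to\infty}\frac1{t_n}\ln\|U_n\cdots U_1\| .
\end{equation}
Fix $E_0\in(0,E_c)$ and let $(E,\Gamma)$ range over $\mathcal P=[E_0,E_c]\times[0,3]$. In this section constants may also depend on $E_0$, but not on $\ell$.

\begin{theorem}\label{thm2}
For every finite $\ell\ge1$ and every $(E,\Gamma)\in\mathcal P$, the limit $\lambda_\ell$ exists and takes the same value for almost every initial condition and collision history. It has the following properties.
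\begin{enumerate}
\item[(i)] Throughout $\mathcal P$,
\begin{equation}\label{two}
\frac c\ell\sqrt{\kappa+E_c-E}\le\lambda_\ell\le C\sqrt{\kappa+E_c-E}.
\end{equation}
\item[(ii)] There is a number $a_\ell\in(0,\infty)$ such that, along any approach to the critical point,
\begin{equation}\label{law}
\lambda_\ell=\big(a_\ell+o(1)\big)\,
\frac{\sqrt{\epsilon+b}}{{}_2F_1\big(\frac12,\frac32;3;\frac b{\epsilon+b}\big)} .
\end{equation}
\item[(iii)] At the critical point $\lambda_\ell=0$. Nevertheless, for every $0<\gamma<1/2$, almost surely $\|U_n\cdots U_1\|\ge\exp(t_n^\gamma)$ for all large $n$.
\end{enumerate}
\end{theorem}

\subsection{The collision sequence}

By \eqref{est}, $\nu W^{3/2}\le Cy^{-1/2}/\ell$. Thus $Z=\int\nu\,d\V$ is finite even at the critical point, and $d\Pi=\nu\,d\V/Z$ is a probability measure that is uniform in $\theta$.

Use the optical depth $\tau=\int\nu\,dt$ as time. It is unbounded in both directions along almost every orbit of \eqref{H}. When $\V<\infty$ this follows from recurrence. At the critical point it follows from $\nu\asymp y/\ell$ and $|\dot y|\le Cy^2$. The flow in $\tau$ preserves $\Pi$, and so do the collisions, which occur at unit rate in $\tau$.

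Start the particle with law $\Pi$. The collision points $q_n$ then form a stationary Markov chain. Short geodesics from $q$ cover a neighbourhood of $q$ with positive probability density. An invariant set therefore has an almost everywhere locally constant indicator function. The ellipse is connected, so the chain is ergodic.

The depth of a flight is exponentially distributed. Hence, for a function $Q$ of the state that is non-negative or has $Q/\nu$ bounded,
\begin{equation}\label{flight}
\Ex\int_{\rm flight}Q\,dt=\Ex\int_0^\infty e^{-\tau}\,\frac Q\nu\Big|_\tau\,d\tau=\Ex\,\frac Q\nu\Big|_{\rm end\ of\ flight}.
\end{equation}
At the end of the flight $(q,\theta)$ has law $\Pi$. Taking $Q=1$ shows that the mean flight time is $\V/Z$. Taking $Q=G$ and using \eqref{Ubound} and \eqref{intG} gives
\begin{equation}\label{EU}
Z\,\Ex\ln\|U_1\|\le\int\Big(G+\nu\ln\frac5\delta\Big)d\V\le C .
\end{equation}
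By the Furstenberg-Kesten theorem, $n^{-1}\ln\|U_n\cdots U_1\|$ converges almost surely and in mean to a constant $\chi\le\Ex\ln\|U_1\|$. By Birkhoff's theorem, $t_n/n\to\V/Z$. Consequently
\begin{equation}\label{factor}
\lambda_\ell=\frac{\Lambda_\ell}{\V},\qquad \Lambda_\ell:=Z\chi\le C .
\end{equation}

\subsection{A uniform lower bound}

Let $\psi$ be the line spanned by $\eta$, and $\hat\psi$ a unit vector on it. As an auxiliary device, at each collision we reset $\psi$ to a uniformly random line with probability $p\in[0,1)$.

Consider a stationary law of the chain $(q_n,\psi_n)$ whose position marginal is that of $\Pi$. Let $m_{q,\theta}$ be the conditional law of $\psi$ just before a collision, and let $m_q$ be its average over $\theta$. Just after the collision the conditional law is $m_q^+=(1-p)m_q+p\,m_{\rm unif}$. Put
\begin{equation}
\mathcal D=\int\|m_{q,\theta}-m_q\|^2\,\nu\,d\V ,
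\end{equation}
where the norm is total variation, that is, the $L^1$ norm for densities. The next lemma says that $\psi$ must remember the direction from which the particle arrived.

\begin{lemma}\label{lem:test}
Every such stationary law satisfies $\sqrt{\ell\,\mathcal D}\ge c-Cp$.
\end{lemma}

\begin{proof}
By \eqref{curv}, $\K\to+\infty$ as $\xi\to1$ at $z=z_c$. So there is a small closed disc inside the ellipse on which $\K>0$ and $\nabla\K\ne0$. In this proof gradients, inner products and the area $dA$ refer to the Jacobi metric. Note that $\Omega\,d\V=dA\,d\theta$.

Label the line $\psi$ by the angle $\phi$ (mod $\pi$) with $(Y,P)\propto(\cos\phi,\sin\phi)$. Then $d\phi/d\sigma=-h$, where $h=\sin^2\phi+\K\cos^2\phi$. On the disc define
\[
k(q)=\frac{\int_0^\pi h^{-1}\cos^2\phi\,d\phi}{\int_0^\pi h^{-1}d\phi}=\frac1{1+\sqrt\K}.
\]
Choose a non-zero smooth cutoff $\vartheta\ge0$ supported in the disc, and set $X=-\vartheta\nabla k$. With $\mathbf t$ the unit tangent of the orbit, define
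\[
\Psi=\cos^2\phi\;X\cdot\mathbf t+\frac12(\mathrm{div}X)\int_0^\phi\frac{\cos^2\phi'-k}{h(q,\phi')}\,d\phi' .
\]
The choice of $k$ makes $\Psi$ periodic in $\phi$, so $\Psi$ is a smooth, compactly supported function of $(q,\theta,\psi)$.

Average $d\Psi/d\sigma$ over $\theta$ at fixed $(q,\phi)$. Terms linear in $\mathbf t$ drop out, and $\mathbf t\cdot\nabla_{\mathbf t}X$ averages to $\frac12\mathrm{div}X$. The result is
\[
\tfrac12\cos^2\phi\,\mathrm{div}X-\tfrac12(\cos^2\phi-k)\,\mathrm{div}X=\tfrac12k\,\mathrm{div}X ,
\]
which is independent of $\phi$. Whatever the measures $m_q$ are, it follows that
\begin{equation}\label{c0}
\iint\dot\Psi\,dm_q\,d\V=\pi\int k\,\mathrm{div}X\,dA=\pi\int\vartheta\,|\nabla k|^2dA=:c_0>0 .
\end{equation}
On the other hand, \eqref{flight} with $Q=\dot\Psi$ gives
\[
\iint\nu\Psi\,d(m_{q,\theta}-m_q^+)\,d\V=\iint\dot\Psi\,dm_{q,\theta}\,d\V .
\]
Combining the two identities,
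\[
c_0=\iint(\nu\Psi-\dot\Psi)\,d(m_{q,\theta}-m_q)\,d\V+O(p).
\]
On the disc $c/\ell\le\nu\le C$. The Cauchy-Schwarz inequality therefore yields $c_0\le C\sqrt{\ell\,\mathcal D}+Cp$.

The same disc and cutoff work, with uniform constants, for all nearby values of $(E,\Gamma)$. Finitely many such neighbourhoods cover the compact set $\mathcal P$.
\end{proof}

\begin{lemma}\label{lem:low}
$\Lambda_\ell\ge c/\ell$ on $\mathcal P$.
\end{lemma}

\begin{proof}
Take $p>0$. A stationary law is obtained by following $\psi$ from its last reset, which occurred $n\ge0$ flights earlier with probability $p(1-p)^n$. Put $l_n=\Ex\ln|U_n\cdots U_1\hat\psi|$ with $\psi$ uniform, so that $l_0=0$ and $l_n\le n\chi+o(n)$. The mean growth per flight in the stationary law is
\[
\chi_p=\sum_{n\ge0}p(1-p)^n(l_{n+1}-l_n)=p^2\sum_{n\ge1}(1-p)^{n-1}l_n .
\]
Hence $\limsup_{p\to0}\chi_p\le\chi$.

Let $\mathcal H(m)\ge0$ be the relative entropy of $m$ with respect to $m_{\rm unif}$. It is convex in $m$. A matrix $U\in SL(2,\mathbb R)$ acts on lines with derivative $|U\hat\psi|^{-2}$, so
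\[
\mathcal H(Um)=\mathcal H(m)+2\int\ln|U\hat\psi|\,dm .
\]
This identity and convexity give $\Ex\mathcal H(m_q^+)\le\sum_np(1-p)^n\,2n\,\Ex\ln\|U_1\|<\infty$.

The measure $m_{q,\theta}$ is the conditional mean of $U_1m^+_{q_0}$ given the end $(q,\theta)$ of the flight. Using convexity twice,
\[
\Ex\mathcal H(m_{q,\theta})\le\Ex\mathcal H(m_q^+)+2\chi_p\le\Ex\mathcal H(m_q)+2\chi_p .
\]
All terms are finite, since $\Ex\mathcal H(m_q)\le\Ex\mathcal H(m_{q,\theta})$. The difference $\Ex\mathcal H(m_{q,\theta})-\Ex\mathcal H(m_q)$ is the mean relative entropy of $m_{q,\theta}$ with respect to $m_q$. By Pinsker's inequality it is at least $\mathcal D/(2Z)$. Thus $\mathcal D\le4Z\chi_p$. Apply Lemma~\ref{lem:test} and let $p\to0$.
\end{proof}

\subsection{Dynamical phase diagram}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The existence of $\lambda_\ell$ was shown in deriving \eqref{factor}. Part (i) follows from \eqref{factor}, Lemma~\ref{lem:low} and \eqref{volb}.

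Appendix~\ref{app:cont} shows that $\Lambda_\ell$ is continuous on $\mathcal P$. Part (ii) then follows from \eqref{factor} and \eqref{vol}, with $a_\ell=8\Lambda_\ell(E_c,3)/(3\pi\V_0)$.

For (iii), $\V=\infty$ gives $\lambda_\ell=0$. Fix $\gamma<\gamma'<1/2$, and let $y_{(i)}$ be the value of $y$ at optical depth $i$. At the critical point $\nu\asymp y/\ell$ and $|d\ln y/d\tau|\le C\ell$. The time $t[n]$ needed to reach depth $n$ therefore satisfies
\[
t[n]^{\gamma'}\le\Big(C_\ell\sum_{i<n}y_{(i)}^{-1}\Big)^{\gamma'}\le C_\ell^{\gamma'}\sum_{i<n}y_{(i)}^{-\gamma'},
\]
with $C_\ell$ depending on $\ell$. The sequence $y_{(i)}$ is stationary with density $O(y^{-1/2})$, so $y_{(i)}^{-\gamma'}$ is integrable and the last sum is almost surely $O(n)$. The $n$th collision occurs at depth $n+o(n)$, and hence $t_n^{\gamma'}=O(n)$. Since $\ln\|U_n\cdots U_1\|=n\chi+o(n)$ with $\chi>0$, the claim follows.
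\end{proof}

The phase diagram of the weakly scattering system now has the following structure.
\begin{itemize}
\item The exponent is positive everywhere in $\mathcal P$ except at the critical point. Neither extremality nor closeness to the horizon removes the chaos by itself.
\item At $E=E_c$, \eqref{law} gives $\lambda_\ell\propto\sqrt T$ as $T\to0$. At $T=0$ it gives $\lambda_\ell\propto\sqrt{E_c-E}$ as $E\to E_c$. The ratio of the two amplitudes is independent of the trap and of $\ell$:
\begin{equation}
\lim_{d\to0^+}\frac{\lambda_\ell(\epsilon=d,\ b=0)}{\lambda_\ell(\epsilon=0,\ b=d)}=\frac{16}{3\pi}.
\end{equation}
\item By \eqref{two}, $\lambda_\ell/\kappa\ge c/(\ell\sqrt\kappa)$. So $\lambda_\ell>\kappa$ at every energy in $[E_0,E_c]$ as soon as $0<\kappa<c^2/\ell^2$. The ratio diverges as $\kappa\to0$ even if the medium is removed at the same time, provided that $\ell\sqrt\kappa\to0$.
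\end{itemize}

\section{Summary and discussion}\label{sec:sum}

We have proved that the chaos of a trapped massless particle is suppressed in the joint limit of zero temperature and capture energy, as the numerical phase diagrams of Ref.~\cite{W} indicated. The mean Lyapunov exponent is the total stretching divided by the volume of the energy shell. The stretching stays bounded, while the volume diverges as $(\kappa+E_c-E)^{-1/2}$. Orbits are delayed in the throat but are never confined to it. A small exponent in the corridor is therefore not in itself evidence of regular motion. With weak scattering, the stretching per collision tends to a positive limit at the critical point even though the exponent per unit time tends to zero.

The bound \eqref{intG} on the total stretching uses only the estimates \eqref{est} and the size of the allowed region. It applies to any blackening factor with the same near-extremal behaviour. The power $1/2$ comes from the double zero of $f$ together with the harmonic confinement of one transverse direction.

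Two limitations should be kept in mind. First, Theorem~\ref{thm1} concerns the bulk of the energy shell, and we have not optimized its constant. It does not fix the exponent of a particular orbit at a finite distance from the critical point, such as the orbits at $E=14$ in Ref.~\cite{W}. Second, our lower bound uses the scattering and tends to zero as $\ell\to\infty$. It does not show that $\langle\lambda_L\rangle>0$ for the collisionless system. That is a positive metric entropy problem, of the kind that recent preprints resolve for the standard map at large parameters \cite{OAI,Sli}. If $\int\lambda_L\,d\V$ stays bounded away from zero near the critical point, then \eqref{volb} gives the two-sided square-root law without scattering as well.

\appendix
\section{Existence and continuity of the Lyapunov exponents}

\subsection{The collisionless flow and its tangent dynamics}\label{app:exist}

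Since $|\dot y|\le Cy$, no orbit reaches the horizon in finite time. By \eqref{liouv}, $|\dot\Omega|/\Omega$ is integrable over $\{y\ge y_0\}$ for every $y_0>0$. The local flow preserves $d\V$. By Fubini's theorem, $\ln\Omega$ then has finite variation on bounded time intervals for almost every initial point. Such an orbit stays in a compact part of $\{\Omega>0\}$ on each bounded interval, and so exists for all time. This argument includes $E=E_c$.

Now let $E<E_c$. The Hessian of $H$ on the shell is $O(1/\Omega)$, with a constant depending on $E$, and is therefore integrable. Oseledets' theorem applies to the four-dimensional variational equation. The flow direction and the tangent space of the shell form an invariant flag, and the Lyapunov spectrum is the union of the spectra of its successive quotients.

The flow direction and the quotient transverse to the shell have exponent zero, because $|\nabla H|$ is bounded above and below. The middle quotient is the space of normal Jacobi fields $(Y,P)$, and it carries the exponents $\pm\lambda_L$. On compact subsets of $\{\Omega>0\}$ its Euclidean norm is comparable with $|\eta|$. Almost every orbit returns to such a set at arbitrarily late times. Hence $\lambda_L\le\limsup t^{-1}\ln\|U(t)\|$.

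\subsection{Continuity of $\Lambda_\ell$}\label{app:cont}

We follow the argument of Furstenberg and Kifer \cite{FK}, using \eqref{dom} to control the throat. Fix $\ell$ and set $p=0$. The function $Z$ is continuous on $\mathcal P$ by dominated convergence, so it remains to treat $\chi$. Since $\chi>0$, the unstable Oseledets line, which depends only on the past, provides a stationary law of $(q_n,\psi_n)$.

We first claim that every stationary law over $\Pi$ satisfies
\begin{equation}\label{furst}
\Ex\ln|U_1\hat\psi_0|=\chi .
\end{equation}
It suffices to treat its ergodic components. These have the same position marginal, because the position chain is ergodic. If \eqref{furst} failed, the theorems of Birkhoff and Oseledets would force $\psi_0$ to be the stable line almost surely. That line is determined by $q_0$ and the subsequent random draws, which are independent of $(q_0,\psi_0)$. So $\psi_0$ would be a function of $q_0$ alone. Then $m_{q,\theta}=m_q$ and $\mathcal D=0$, contradicting Lemma~\ref{lem:test}.

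Now let $(E_i,\Gamma_i)\to(E,\Gamma)$ in $\mathcal P$. Let $\varrho_i(q)$ be the density of the position marginal of $\Pi$, extended by zero outside the ellipse. Then $\varrho_i\to\varrho$ almost everywhere, and hence in $L^1$. Label a flight by its initial point, its initial angle and its depth, with reference measure $d\mathsf f=d^2q\,d\theta\,e^{-\tau}d\tau/2\pi$.

Almost every limiting flight stays in a compact part of the open ellipse. Its endpoint $q'_i$, its matrix $U^{(i)}$ and the right-hand side $J_i$ of \eqref{Ubound} therefore converge, say to $q'$, $U$ and $J$. As in \eqref{EU},
\[
\int\varrho_iJ_i\,d\mathsf f=\frac1{Z}\int\Big(G+\nu\ln\frac5\delta\Big)d\V\;\bigg|_{(E_i,\Gamma_i)} .
\]
By \eqref{dom} and dominated convergence in $(z,\xi,\theta)$, this tends to $\int\varrho J\,d\mathsf f$. Since $\big|\ln|U^{(i)}\hat\psi|\big|\le J_i$, the generalized dominated convergence theorem gives
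\begin{equation}\label{L1}
\int\sup_\psi\Big|\varrho_i\ln|U^{(i)}\hat\psi|-\varrho\ln|U\hat\psi|\Big|\,d\mathsf f\longrightarrow0 .
\end{equation}
The same holds with $\ln|U^{(i)}\hat\psi|$ replaced by any bounded, uniformly continuous function of $(q'_i,U^{(i)}\psi)$.

Choose stationary families $m^{(i)}_q$, extended arbitrarily outside their ellipses. Every subsequence has a further subsequence that converges weakly-$*$ to a family of probability measures $m_q$, when tested against functions integrable in $q$ and continuous in $\psi$. By the statement after \eqref{L1}, the limit is stationary at $(E,\Gamma)$. By \eqref{L1} and \eqref{furst}, $\chi(E_i,\Gamma_i)\to\chi(E,\Gamma)$ along that subsequence. Hence $\chi$ and $\Lambda_\ell=Z\chi$ are continuous.

\begin{thebibliography}{99}
\bibitem{HT} K.~Hashimoto and N.~Tanahashi, \emph{Universality in chaos of particle motion near black hole horizon}, Phys. Rev. D 95 (2017) 024007 [arXiv:1610.06070].
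\bibitem{MSS} J.~Maldacena, S.~H.~Shenker and D.~Stanford, \emph{A bound on chaos}, JHEP 08 (2016) 106 [arXiv:1503.01409].
\bibitem{DMM} S.~Dalui, B.~R.~Majhi and P.~Mishra, \emph{Presence of horizon makes particle motion chaotic}, Phys. Lett. B 788 (2019) 486 [arXiv:1803.06527].
\bibitem{TBZ} T.~V.~Targema, K.~Bamba and U.~Zafar, \emph{On the Maldacena-Shenker-Stanford chaos bound in black hole spacetimes: Saturation, apparent violations, and their geometric origin}, arXiv:2605.26829.
\bibitem{photon} \emph{A photon-sphere bound on the Lyapunov exponents of circular orbits in Reissner-Nordstr\"om spacetime}, arXiv:2612.40594.
\bibitem{DSB} S.~Dalui, C.~Singha and K.~Bhattacharya, \emph{Chaotic dynamics in extremal black holes: A challenge to the chaos bound}, arXiv:2602.04423.
\bibitem{EGB} R.~M.~Zulqarnain, A.~Fayyaz, S.~Kala, G.~Abbas, S.~K.~Maurya and G.~Mustafa, \emph{Chaos bound, integrability breaking and dynamical indicators for charged particles in rotating 4D Einstein-Gauss-Bonnet black hole backgrounds}, arXiv:2611.35038.
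\bibitem{W} M.-Y.~Wang, S.-W.~Li, D.~Hou, D.~Yan and Y.-Q.~Zhao, \emph{Chaos in the near-horizon dynamics of the dyonic $\mathrm{AdS}_4$-Reissner-Nordstr\"om black hole}, arXiv:2601.22549.
\bibitem{PM} Y.~Pomeau and P.~Manneville, \emph{Intermittent transition to turbulence in dissipative dynamical systems}, Commun. Math. Phys. 74 (1980) 189.
\bibitem{GW} P.~Gaspard and X.-J.~Wang, \emph{Sporadicity: Between periodic and chaotic dynamical behaviors}, Proc. Natl. Acad. Sci. USA 85 (1988) 4591.
\bibitem{Machta} J.~Machta, \emph{Power law decay of correlations in a billiard problem}, J. Stat. Phys. 32 (1983) 555.
\bibitem{CPC} L.~Casetti, M.~Pettini and E.~G.~D.~Cohen, \emph{Geometric approach to Hamiltonian dynamics and statistical mechanics}, Phys. Rept. 337 (2000) 237.
\bibitem{PW} M.~A.~Pinsky and V.~Wihstutz, \emph{Lyapunov exponents of nilpotent It\^o systems}, Stochastics 25 (1988) 43.
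\bibitem{Fur} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963) 377.
\bibitem{Led} F.~Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, Lecture Notes in Math. 1186 (1986) 56.
\bibitem{Bax} P.~H.~Baxendale, \emph{Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms}, Probab. Theory Relat. Fields 81 (1989) 521.
\bibitem{BBP} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith, \emph{A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations}, arXiv:2007.15827.
\bibitem{SDE} \emph{Lyapunov exponents of volume-preserving stochastic flows: quantitative lower bounds and positivity criteria}, arXiv:2612.31843.
\bibitem{DCB} C.~P.~Dettmann, E.~G.~D.~Cohen and H.~van Beijeren, \emph{Microscopic chaos from Brownian motion?}, Nature 401 (1999) 875.
\bibitem{OAI} OpenAI, \emph{Positive metric entropy for the standard map at large parameters}, preprint (2026), github.com/openai/math.
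\bibitem{Sli} S.~Slijep\v{c}evi\'c, \emph{Positivity of metric entropy of the standard map at large parameters}, arXiv:2611.09361.
\bibitem{FK} H.~Furstenberg and Y.~Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983) 12.
\end{thebibliography}

\end{document}
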